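\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proofof}[1]{\noindent{\it Proof of
#1.}}{\hfill$\square$\\\mbox{}}

\def\mz{{\mathbb{Z}}}
\def\mc{{\mathbb{C}}}
\def\fp{{\mathbb{F}_p}}
\def\field{{\Bbbk}}
\def\sepbeta{\beta_{\mathrm{sep}}}
\def\dstar{\mathsf{d}^*}

\begin{document}

\title[The gap between separating and generating degrees]
{The gap between the degree bounds for separating and generating invariants of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
It is shown that for almost all finite groups $G$, counted up to isomorphism, the universal degree bound $\sepbeta(G)$ for separating polynomial invariants (in characteristic different from $2$) equals $(\frac23+o(1))\log_2|G|$, while the universal degree bound $\beta(G)$ for generators exceeds $\log_2|G|$. This answers a question of Domokos. It is also shown that the ratio $\beta(G)/\sepbeta(G)$ is unbounded in the non-modular case, in every characteristic. In characteristic zero there are infinitely many groups with $\beta(G)\ge 10^{-3}\sepbeta(G)^{4/3}$, and for nilpotent groups of class two $\sepbeta(G)$ is determined up to an absolute constant factor.
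\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Throughout the paper $\field$ is an algebraically closed field, and $G$ is a finite group whose order is not divisible by $\mathrm{char}(\field)$. By a {\it $G$-module} we mean a finite dimensional representation $V$ of $G$ over $\field$. The polynomial functions on $V$ that are constant along the orbits form the graded algebra $\mathcal{O}(V)^G$. A set of invariants is {\it separating} if any two distinct orbits are distinguished by one of its members (see \cite{derksen-kemper}). The {\it Noether number} $\beta(G)$ of \cite{schmid} is the least positive integer $d$ such that, for every $V$, the invariants of degree at most $d$ generate $\mathcal{O}(V)^G$. Asking only that they form a separating set, one gets the {\it separating Noether number} $\sepbeta(G)$ of \cite{kohls-kraft}. By \cite{noether}, \cite{fleischmann}, \cite{fogarty} we have
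\[\sepbeta(G)\le\beta(G)\le |G|.\]
In modular characteristic the first of these numbers remains finite and the second does not (see \cite{derksen-kemper}, \cite{richman}). It has been much less clear what is gained by passing to separating sets in the non-modular case. The first question below is due to Domokos \cite{domokos}, the second to Domokos and Schefler \cite{domokos-schefler}.

\begin{question}\label{question:typical}
Does a typical finite group satisfy $\sepbeta(G)<\beta(G)$?
\end{question}

\begin{question}\label{question:extent}
How much can the degree bound change when generating sets are replaced by separating sets?
\end{question}

For abelian groups Question~\ref{question:typical} was answered affirmatively in \cite{domokos}. Following work of Schefler \cite{schefler} and of Schefler, Zhao and Zhong \cite{szz}, the exact value of $\sepbeta(G)$ for every abelian group was found by Huang \cite{huang}. Together with Olson's theorem \cite{olson}, this value shows that $\beta(G)\le2\sepbeta(G)$ for abelian $p$-groups. The non-abelian groups for which the two numbers have been compared are mainly those of order $3p$ (see \cite{cziszter}), those having a cyclic subgroup of index two, and those of order less than $32$ (see \cite{domokos-schefler}, \cite{small}). In the first family the two numbers differ by one, and in the second they agree. We know of no earlier family of groups with $\beta(G)/\sepbeta(G)$ unbounded.

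Our first main result is Theorem~\ref{thm:typical}. It states that for a fixed prime $p$ and $n\to\infty$, almost all groups of order $p^n$ with central elementary abelian Frattini subgroup satisfy
\[\sepbeta(G)=\Bigl(\frac p3+o(1)\Bigr)n,\qquad\mbox{whereas}\qquad \beta(G)>(p-1)n.\]
According to recent preprints of Su and Xia \cite{su-xia} and of Li and Qiao \cite{li-qiao}, almost all finite groups are $2$-groups of this kind. So for $\mathrm{char}(\field)\neq2$ the answer to Question~\ref{question:typical} is yes, with a constant factor to spare: by Corollary~\ref{cor:almostall},
\[\sepbeta(G)\le\Bigl(\frac23+o(1)\Bigr)\beta(G)\qquad\mbox{for almost all finite groups }G.\]
That corollary is the only place where these two preprints are used.

Our second main result is Theorem~\ref{thm:gap}, on Question~\ref{question:extent}. It shows that the two bounds need not have the same order of magnitude. In characteristic zero, for each odd prime $p$ there is a $p$-group with
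\[\sepbeta(G)\le128p^3\qquad\mbox{and}\qquad\beta(G)>p^4-p^2.\]
A variant valid in every characteristic other than $p$ has $\sepbeta(G)\le14p^4$ and $\beta(G)>p^5-p^2$. The reason for the gap is the following. The cyclic factors of a normal series contribute additively to $\beta(G)$, however they are glued together. On the other hand, Theorem~\ref{thm:classtwo} shows that for a nilpotent group of class two in characteristic zero, $\sepbeta(G)$ is within an absolute constant factor of its maximum over the abelian sections of $G$. Up to this factor, it extends the degree bound of \cite{domokos} from abelian groups to groups of class two. We then construct groups with many large cyclic factors, few of which occur together in an abelian section.

Section~\ref{sec:relative} contains general reductions. Typical groups are treated in Section~\ref{sec:typical}, groups of class two in Section~\ref{sec:classtwo}, and the examples in Section~\ref{sec:gap}.

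Several ingredients come from earlier work. The lower bound for $\beta(G)$ in Lemma~\ref{lemma:lower} is due to Cziszter and Domokos \cite{cziszter-domokos}. Lemma~\ref{lemma:descent} adapts the use of multiplicative relations among monomials in Section 2 of \cite{domokos}. Section~\ref{sec:typical} relies on the polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners and Tao \cite{ggmt}. The principle that operators from a Heisenberg group which nearly fix a common vector must commute, used in Section~\ref{sec:classtwo}, is familiar from the testing of stabilizer states (see \cite{gnw}). The construction of $p$-groups from random alternating maps goes back to Ol'shanskii \cite{olshanskii}, and it was applied to abelian sections by Eberhard and Sabatini \cite{eberhard-sabatini}.

\section{Relative invariants and abelian sections}\label{sec:relative}

We write $G'$ for the commutator subgroup, $Z(G)$ for the center, and $\widehat G$ for the group $\hom(G,\field^\times)$ of {\it characters} of $G$. A polynomial $f$ on $V$ is a {\it relative invariant of weight} $\chi\in\widehat G$ if $f(gv)=\chi(g)f(v)$ for all $g\in G$ and $v\in V$. A {\it form} is a homogeneous polynomial. Polynomials on a direct summand of a module are regarded as polynomials on the whole module by means of an equivariant projection.

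For an abelian group $A=C_{n_1}\oplus\dots\oplus C_{n_r}$ with $1<n_r\mid\dots\mid n_1$ put $\dstar(A)=\sum_{i=1}^r(n_i-1)$. By Lemma 4.1 in \cite{gmo},
\begin{equation}\label{eq:superadditive}
\dstar(A)\ge\dstar(B)+\dstar(A/B)\qquad\mbox{for every subgroup $B$ of $A$.}
\end{equation}
Hence if a chain of subgroups of $A$ has cyclic factors of orders $d_1,\dots,d_k$, then $\sum(d_i-1)\le\dstar(A)$. In particular, every element of $A$ is a product of at most $\dstar(A)$ members of any given generating set, repetitions being allowed. For $r\ge1$ the formula of \cite[Theorem 1.3]{huang} implies
\begin{equation}\label{eq:abelian}
n_1+\dots+n_{\lceil r/2\rceil}\le\sepbeta(A)\le n_1+\dots+n_{\lfloor r/2\rfloor+1}.
\end{equation}
The lower bound here is from \cite{schefler}. The upper bound will be needed only for $p$-groups, for which it is in \cite{szz}. These papers work over $\mc$, but $\sepbeta(A)$ does not depend on $\field$ by Corollary 2.6 in \cite{domokos}.

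A {\it section} of $G$ is a factor group of a subgroup. Letting $A$ range over the abelian sections of $G$, set
\[a(G):=\max_A\dstar(A)\qquad\mbox{and}\qquad b(G):=\max_A\sepbeta(A).\]
The separating Noether number does not increase on passing to a factor group or, by Theorem B in \cite{kohls-kraft}, to a subgroup. Thus \eqref{eq:abelian} gives
\begin{equation}\label{eq:sections}
\tfrac12a(G)\le b(G)\le\sepbeta(G).
\end{equation}

The next lemma is a special case of the inequality $\beta(G)\ge\beta(N)+\beta(G/N)-1$ from \cite{cziszter-domokos}. We include a direct proof.

\begin{lemma}\label{lemma:lower}
Let $G=G_1\supset\dots\supset G_{k+1}=\{1\}$ be normal subgroups of $G$ such that $G_i/G_{i+1}$ is cyclic of order $m_i$. Then $\beta(G)\ge1+\sum_{i=1}^k(m_i-1)$.
\end{lemma}

\begin{proof}
Let $g_i$ generate $G_i$ modulo $G_{i+1}$. In the regular module $V_i$ of $G/G_{i+1}$ choose an eigenvector $v_i$ of $g_i$ whose eigenvalue $\zeta_i$ has order $m_i$. Put $v=(v_1,\dots,v_k)\in V:=\bigoplus V_i$. Let $f$ be a multihomogeneous invariant on $V$ of non-zero multidegree $(t_1,\dots,t_k)$, where $t_i<m_i$ for all $i$, and let $j$ be the largest index with $t_j>0$. Since $g_j$ fixes $v_1,\dots,v_{j-1}$, we have $f(v)=f(g_jv)=\zeta_j^{t_j}f(v)$. So $f(v)=0$.

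Let $W$ be the $G$-module of all polynomials on $V$ of multidegree $(m_1-1,\dots,m_k-1)$. The function $(x,h)\mapsto h(x)$ is an invariant on $V\oplus W$ of degree $1+\sum(m_i-1)$. Suppose it lies in the algebra generated by the invariants of smaller degree. Then it is a sum of products of two multihomogeneous invariants of positive degree, where in each product one factor is an invariant $f$ as above. Hence $h(v)=0$ for all $h\in W$. This is impossible, as all the $v_i$ are non-zero.
\end{proof}

\begin{lemma}\label{lemma:descent}
Let $U$ be a subgroup of $\widehat G$, let $N=\bigcap_{\chi\in U}\ker\chi$, and let $v,w$ be points of a $G$-module. Assume the following:
\begin{itemize}
\item[(a)] Each $\chi\in U$ is the weight of a relative invariant $f_\chi$ of degree at most $m$ with $f_\chi(v)\neq0$.
\item[(b)] Each point of $Gw$ is separated from $v$ by an $N$-invariant of degree at most $d$.
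\end{itemize}
Then $v$ and $w$ are separated by a $G$-invariant of degree at most $d+3m$.
\end{lemma}

\begin{proof}
We may assume that $f_\chi(v)=1$ for all $\chi\in U$, and that all $G$-invariants of degree at most $3m$ agree at $v$ and $w$. Then the invariants $f_\chi f_{\chi^{-1}}$ and $f_\chi f_\psi f_{(\chi\psi)^{-1}}$ take the value $1$ at $w$. Therefore $\chi\mapsto f_\chi(w)$ is a homomorphism $U\to\field^\times$. As $U$ is the character group of the abelian group $G/N$, there is a $g_0\in G$ with $\chi(g_0)f_\chi(w)=1$ for all $\chi\in U$. Replacing $w$ by $g_0w$, we get $f_\chi(w)=1$ for all $\chi\in U$.

Put $h=\sum_{\chi\in U}f_\chi$. Both $h(gv)$ and $h(gw)$ equal $|U|$ for $g\in N$, and both vanish for $g\notin N$. Let $f$ be an $N$-invariant of degree at most $d$ with $f(v)\neq f(w)$. The $G$-invariant $x\mapsto\sum_{g\in G}h(gx)f(gx)$ has degree at most $d+m$, and its values at $v$ and $w$ are $|G|f(v)$ and $|G|f(w)$.
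\end{proof}

\begin{lemma}\label{lemma:nearlyabelian}
If $G$ has exponent $e$ and $G/Z(G)$ is abelian, then
\[\sepbeta(G)\le b(G)+3e\,\dstar(G/Z(G))+e^2.\]
\end{lemma}

\begin{proof}
Write a $G$-module as $V=\bigoplus V_\lambda$, where $Z(G)$ acts on $V_\lambda$ through the character $\lambda$, and write $x=\sum x_\lambda$ for $x\in V$ accordingly. Let $S(x)$ be the set of those characters of $G/Z(G)$ which are weights of relative invariants of degree at most $e$ not vanishing at $x$. This set depends only on the orbit of $x$.

Take $v,w\in V$ with different orbits. If $S(v)\neq S(w)$, then the $e$th power of a relative invariant of degree at most $e$ separates them. So assume that $S(v)=S(w)=:S$. Let $U$ be the group generated by $S$, and define $N$ as in Lemma~\ref{lemma:descent}. Multiplying relative invariants, we see that condition (a) of that lemma holds with $m=e\,\dstar(G/Z(G))$.

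It remains to verify (b) with $d=b(G)$. Let $w'\in Gw$ and $x\in\{v,w'\}$. A form $f$ of degree $e$ on $V_\lambda$ is $Z(G)$-invariant, so it is a sum of relative invariants of degree $e$ whose weights are characters of $G/Z(G)$. The summands with weight in $S$ are $N$-invariant, and the others vanish on $Gx$. Thus $f(gx_\lambda)=f(x_\lambda)$ for $g\in N$. Taking for $f$ the $e$th powers of the linear forms vanishing at $x_\lambda$, we get $gx_\lambda\in\field x_\lambda$. Consequently the vectors $v_\lambda$ and $w'_\lambda$ span an $N$-submodule on which $N'$ acts trivially. It contains $v$ and $w'$, so these points are separated by an $N$-invariant of degree at most $\sepbeta(N/N')\le b(G)$.
\end{proof}

\section{Typical groups}\label{sec:typical}

In this Section the prime $p\neq\mathrm{char}(\field)$ is fixed. Denote by $\mathcal{P}(p,n)$ the set of isomorphism classes of groups $G$ of order $p^n$ whose Frattini subgroup $Z$ is central and elementary abelian. For such a group, $E:=G/Z$ and $Z$ are $\fp$-vector spaces, and we put
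\[r=\dim E,\qquad s=\dim Z,\qquad\mbox{so that}\quad r+s=n.\]
The commutator induces an alternating bilinear map $E\times E\to Z$. For a subspace $K$ of $E$ let $[K,K]$ be the span of its values on $K\times K$.

We begin with a statement about sumsets. For a subset $S$ of an $\fp$-vector space, $kS$ stands for the set of sums of $k$ elements of $S$, with $0S=\{0\}$. We shall use the following case of Theorem 1.1 in \cite{ggmt}: there is a constant $C_p$ such that a non-empty subset $A$ of a finite $\fp$-vector space with $|A+A|\le\kappa|A|$ is covered by at most $(2\kappa)^{C_p}$ cosets of a subspace having at most $|A|$ elements.

\begin{lemma}\label{lemma:sumset}
Let $\varepsilon>0$, and let $n$ be sufficiently large in terms of $p$ and $\varepsilon$. Suppose that $X$ is an $\fp$-vector space of dimension at most $n$, and $0\in S\subset X$. Then there is a subspace $U\subset\lfloor\varepsilon n\rfloor S$ such that the image of $S$ in $X/U$ has at most $p^{\varepsilon n}$ elements.
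\end{lemma}

\begin{proof}
Choose a subspace $U$ of maximal dimension subject to $U\subset\lfloor\varepsilon\dim U\rfloor S$. If a subspace of $X/U$ has the analogous property with respect to the image of $S$, then its preimage in $X$ has it with respect to $S$. So, passing to $X/U$, it suffices to prove the following: if $|S|>p^{\varepsilon n}$, then $H\subset\lfloor\varepsilon\dim H\rfloor S$ for some non-zero subspace $H$. The $o(n)$ terms below depend only on $n$, $p$ and $\varepsilon$.

Choose an affine subspace $C$ of $X$ maximizing $|S\cap C|\,p^{-\varepsilon\dim C/2}$. Comparison with $C=X$ shows that $|S\cap C|>p^{\varepsilon n/2}$, hence $h:=\dim C>\varepsilon n/2$. Fix $x\in S\cap C$, and set $H=C-x$ and $T=(S\cap C)-x$. Then $0\in T\subset pS$. By the choice of $C$,
\begin{equation}\label{eq:spread}
|T\cap C_1|\le p^{-\varepsilon c/2}|T|\quad\mbox{for each affine subspace $C_1$ of codimension $c$ in $H$.}
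\end{equation}
In particular, $T$ spans $H$.

Put $J=\lfloor\frac12\log_2n\rfloor$. The sumsets $T,2T,4T,\dots,2^JT$ have at most $p^n$ elements, so for some $j<J$ the set $A=2^jT$ satisfies $|A+A|\le p^{n/J}|A|$. By the theorem quoted above, $A$ is covered by $p^{o(n)}$ cosets of a subspace $H_1$ of $H$ with $|H_1|\le|A|$. Since $T\subset A$, it follows from \eqref{eq:spread} that $H_1$ has codimension $o(n)$ in $H$. Therefore $|A|/|H|\ge p^{-o(n)}$.

Identify $H$ with $\mathbb{F}_p^h$ by means of a basis contained in $T$. Let $\mu$ be the average Hamming distance of a point of $H$ from $A$. The bounded differences inequality \cite{mcdiarmid}, applied to the distance from $A$, gives $|A|/|H|\le\exp(-2\mu^2/h)$. Thus $t:=\lfloor2\mu\rfloor+1$ is $o(n)$. By Markov's inequality, more than half of the points of $H$ are within distance $t$ of $A$. All of these lie in $B:=(2^j+(p-1)t)T$. Hence
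\[H=B+B\subset 2p\bigl(2^j+(p-1)t\bigr)S.\]
The number of summands on the right is $o(n)$, while $\varepsilon h>\varepsilon^2n/2$. As $0\in S$, we get $H\subset\lfloor\varepsilon h\rfloor S$ for large $n$.
\end{proof}

Let $\eta>0$, and let $l$ be a positive integer. We call $G\in\mathcal{P}(p,n)$ {\it $(\eta,l)$-generic} if $[K,K]$ has codimension less than $l$ in $Z$ for every subspace $K$ of $E$ with $\dim K\ge\eta n$.

\begin{proposition}\label{prop:generic}
If $n$ is sufficiently large in terms of $p$, $\eta$ and $l$, then every $(\eta,l)$-generic $G\in\mathcal{P}(p,n)$ satisfies
\[\frac p2\max\{r,s\}\le\sepbeta(G)\le\frac p2\max\{r,s\}+8p^3\eta n.\]
\end{proposition}

\begin{proof}
The lower bound follows from \eqref{eq:abelian} and \eqref{eq:sections}, since $E$ and $Z$ are sections of $G$. For the upper bound we may assume that $\eta n\ge l$.

First we estimate $b(G)$. Let $A$ be an abelian factor group of a subgroup $H$ of $G$. Denote by $k$ the dimension of $HZ/Z$, and by $c$ the codimension in $Z$ of $H'=[HZ/Z,HZ/Z]$. Then $k\le r$ and $c\le s$, and genericity gives $\min\{k,c\}\le\eta n$. The image $B$ of $H\cap Z$ in $A$ is elementary abelian of rank at most $c$, and $A/B$ is elementary abelian of rank at most $k$. So $A$ has exponent dividing $p^2$ and rank at most $\max\{r,s\}+\eta n$. The group of $p$th powers in $A$ is a subgroup of $B$ and a homomorphic image of $A/B$. Hence at most $\eta n$ of the cyclic factors of $A$ have order $p^2$. Now \eqref{eq:abelian} yields
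\begin{equation}\label{eq:b}
b(G)\le p\Bigl(\frac{\max\{r,s\}+\eta n}2+1\Bigr)+p^2\eta n\le\frac p2\max\{r,s\}+2p^2\eta n.
\end{equation}

Next take points $v,w$ with different orbits in a $G$-module $V$, and let $V=\bigoplus_{\lambda\in\widehat Z}V_\lambda$ be the decomposition into eigenspaces of $Z$. Every form of degree $p$ on $V_\lambda$ is $Z$-invariant, so it is a sum of relative invariants of degree $p$ on $V_\lambda$ with weights in $\widehat E$. If exactly one of the components $v_\lambda$, $w_\lambda$ is zero, then the $p$th power of such a relative invariant separates $v$ and $w$, and it has degree $p^2$. Thus after discarding superfluous summands we may assume that $V=\bigoplus_{\lambda\in\Sigma}V_\lambda$, where $v_\lambda\neq0$ for all $\lambda\in\Sigma$.

Let $S$ be the set of those $\chi\in\widehat E$ which are weights of relative invariants of degree at most $p$ not vanishing at $v$. It contains the trivial character. Apply Lemma~\ref{lemma:sumset} to $S\subset\widehat E$ with $\varepsilon=\eta/(2l)$. The resulting subgroup $U$ of $\widehat E$ satisfies condition (a) of Lemma~\ref{lemma:descent} with $m=p\lfloor\varepsilon n\rfloor$. Moreover, the members of $S$ have at most $p^{\varepsilon n}$ different restrictions to $N=\bigcap_{\chi\in U}\ker\chi$. Put $K=N/Z$.

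For $\lambda\in\Sigma$ let $R_\lambda$ be the radical of the alternating form $(x,y)\mapsto\lambda([x,y])$ on $K$, and denote its codimension in $K$ by $2t$. We claim that $t\le\varepsilon n$. An irreducible $N$-module on which $Z$ acts through $\lambda$ has dimension $[K:R_\lambda]^{1/2}=p^t$, so the orbit $Nv_\lambda$ spans a space of dimension at least $p^t$. Fix a linear form $\xi_0$ on $V_\lambda$ having no zero on this orbit. As $\xi$ ranges over $V_\lambda^*$, the functions
\[N\to\field,\qquad g\mapsto\xi(gv_\lambda)\,\xi_0(gv_\lambda)^{p-1}\]
therefore form a space of dimension at least $p^t$. Decomposing $\xi\xi_0^{p-1}$ into relative invariants, we see that each of these functions is a linear combination of restrictions to $N$ of members of $S$. This proves the claim.

Let $j$ be the minimum of $l$ and the dimension of the span of $\Sigma$ in the $\fp$-vector space $\widehat Z$. Choose independent $\lambda_1,\dots,\lambda_j\in\Sigma$ and put $R=K\cap R_{\lambda_1}\cap\dots\cap R_{\lambda_j}$. By the claim, $R$ has codimension at most $2l\varepsilon n=\eta n$ in $K$. Write $\bar N$ for the image of $N$ in $GL(V)$. If $j<l$, then $\Sigma$ lies in the span of the $\lambda_i$, so the preimage of $R$ in $N$ maps into the center of $\bar N$. If $j=l$, then $[R,R]$ has codimension at least $l$ in $Z$, so $\dim R<\eta n$ by genericity, and $\dim K<2\eta n$. In both cases $\bar N/Z(\bar N)$ is elementary abelian of rank at most $2\eta n$. The exponent of $\bar N$ divides $p^2$, so Lemma~\ref{lemma:nearlyabelian} gives
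\[\sepbeta(\bar N)\le b(G)+6p^3\eta n+p^4.\]
Condition (b) of Lemma~\ref{lemma:descent} holds with $d=\sepbeta(\bar N)$. We conclude that $v$ and $w$ are separated by a $G$-invariant of degree at most $b(G)+6p^3\eta n+p^4+\frac32p\eta n$. In view of \eqref{eq:b}, this gives the upper bound for large $n$.
\end{proof}

\begin{theorem}\label{thm:typical}
Every $G\in\mathcal{P}(p,n)$ satisfies $\beta(G)>(p-1)n$. For every $\varepsilon>0$, the proportion of the classes $G\in\mathcal{P}(p,n)$ with
\[\Bigl|\sepbeta(G)-\frac{pn}3\Bigr|\le\varepsilon n\]
tends to $1$ as $n\to\infty$.
\end{theorem}

\begin{proof}
The first statement is Lemma~\ref{lemma:lower} applied to a chief series. For the second, fix $0<\eta<\frac16$. By Proposition~\ref{prop:generic} it is enough to find an $l$ such that almost all $G\in\mathcal{P}(p,n)$ are $(\eta,l)$-generic and have $|r-\frac23n|\le\eta n$.

Higman \cite{higman} proved that $|\mathcal{P}(p,n)|\ge p^{\frac2{27}n^3-Cn^2}$ with an absolute constant $C$ (see also Chapter 4 in \cite{bnv}). Once bases of $E$ and $Z$ are chosen, $G$ is determined by the commutator map $\mathbb{F}_p^r\times\mathbb{F}_p^r\to\mathbb{F}_p^s$ and by the $p$th powers of lifts of the basis elements of $E$. There are $p^{s\binom r2}$ possibilities for the former and $p^{rs}$ for the latter. The function $x^2(1-x)/2$ attains its maximum $\frac2{27}$ on $[0,1]$ only at $x=\frac23$. Hence the number of classes with $|r-\frac23n|>\eta n$ is at most $(n+1)p^{(\frac2{27}-c)n^3+n^2}$ for some $c=c(\eta)>0$, which is negligible.

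Put $k=\lceil\eta n\rceil$. If $G$ is not $(\eta,l)$-generic, then there are a $k$-dimensional subspace $K$ of $E$ and $l$ independent linear functions on $Z$ vanishing on $[K,K]$. These can be chosen in at most $p^{n^2+ln}$ ways, and each choice imposes $l\binom k2$ independent linear conditions on the commutator map. So the number of such classes is at most
\[(n+1)\,p^{\frac2{27}n^3+2n^2+ln-l\binom k2}.\]
This is negligible as soon as $l\eta^2/2>C+2$.
\end{proof}

It is proved in \cite{su-xia} (see also \cite{li-qiao}) that for fixed $p$ the proportion of the isomorphism classes of groups of order $p^n$ that belong to $\mathcal{P}(p,n)$ tends to $1$ as $n\to\infty$. It is also proved there that among the classes of groups of order at most $x$, the proportion of those of order $2^{\lfloor\log_2x\rfloor}$ tends to $1$ as $x\to\infty$. Therefore Theorem~\ref{thm:typical} has the following consequence.

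\begin{corollary}\label{cor:almostall}
Let $\varepsilon>0$.
\begin{itemize}
\item[(i)] Among the isomorphism classes of groups of order $p^n$, the proportion of those with $|\sepbeta(G)-\frac p3n|\le\varepsilon n$ and $\beta(G)>(p-1)n$ tends to $1$ as $n\to\infty$.
\item[(ii)] Let $\mathrm{char}(\field)\neq2$. Among the isomorphism classes of all groups of order at most $x$, the proportion of the $2$-groups with
\[\Bigl|\frac{\sepbeta(G)}{\log_2|G|}-\frac23\Bigr|\le\varepsilon\qquad\mbox{and}\qquad\sepbeta(G)\le\Bigl(\frac23+\varepsilon\Bigr)\beta(G)\]
tends to $1$ as $x\to\infty$.
\end{itemize}
\end{corollary}

\section{Groups of class two}\label{sec:classtwo}

The error term in Lemma~\ref{lemma:nearlyabelian} contains the exponent of $G$ as a factor, which makes it too large for the groups of Section~\ref{sec:gap}. In characteristic zero this factor can be replaced by an absolute constant.

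\begin{theorem}\label{thm:classtwo}
Let $G$ be nilpotent of class at most two. The inequality
\[\sepbeta(G)\le2\gamma\,\dstar(G/Z(G))+2a(G)+1\]
holds with $\gamma=\exp(G')$, and if $\mathrm{char}(\field)=0$, then it holds also with $\gamma=58$. In particular, in characteristic zero we have
\[\tfrac12a(G)\le\sepbeta(G)\le118\,a(G)+1.\]
\end{theorem}

We prepare the proof with three statements. The first is a standard interpolation argument.

\begin{lemma}\label{lemma:interpolation}
Suppose that for each point $x$ of a $G$-module there is a polynomial $h_x$ of degree at most $m$ which equals $1$ at $x$ and vanishes on $Gx\setminus\{x\}$. Then the invariants of degree at most $2m+1$ form a separating set.
\end{lemma}

\begin{proof}
Let $w\notin Gv$. There is a polynomial $f$ of degree at most $m+1$ vanishing on $Gv$ but not at $w$. Indeed, if $h_x(w)=0$ for all $x\in Gv$, take $f=1-\sum_{x\in Gv}h_x$. If $h_x(w)\neq0$ for some $x\in Gv$, multiply $h_x$ by an affine linear function vanishing at $x$ but not at $w$. Now the invariant $y\mapsto\sum_{g\in G}f(gy)h_w(gy)$ vanishes at $v$. Its value at $w$ is $f(w)$ times the order of the stabilizer of $w$, which is non-zero.
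\end{proof}

For a non-zero vector $v$ in a $G$-module, denote by $G_{[v]}$ the stabilizer of the line $\field v$. A {\it cutoff} for $(G,v)$ is a form $f$ such that $f(v)\neq0$ and $f(gv)=0$ for all $g\in G\setminus G_{[v]}$. Multiplying by a linear form not vanishing at $v$, we can raise the degree of a cutoff at will.

\begin{lemma}\label{lemma:diagonal}
If $G'$ acts trivially on $V$ and $0\neq v\in V$, then $(G,v)$ has a cutoff of degree at most $\dstar(G/G_{[v]})$.
\end{lemma}

\begin{proof}
Choose coordinates in which $G$ acts diagonally. Let $x_0,\dots,x_k$ be those which do not vanish at $v$, scaled so that $x_i(v)=1$. Then $x_i(gv)=\chi_i(g)$ with $\chi_i\in\widehat G$. Put $G_i=\{g\in G\colon\chi_0(g)=\dots=\chi_i(g)\}$, so that $G_0=G$ and $G_k=G_{[v]}$. The character $\chi_i\chi_0^{-1}$ maps $G_{i-1}/G_i$ isomorphically onto the group of $d_i$th roots of unity, where $d_i=[G_{i-1}:G_i]$. Hence
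\[\prod_{i=1}^k\ \prod_{\zeta^{d_i}=1,\ \zeta\neq1}(x_i-\zeta x_0)\]
is a cutoff. Its degree is $\sum(d_i-1)$, which is at most $\dstar(G/G_{[v]})$ by \eqref{eq:superadditive}.
\end{proof}

\begin{proposition}\label{prop:cutoff}
Suppose that $G'$ acts on $V$ by scalars, and let $0\neq v\in V$. Then $E:=G/G_{[v]}$ is an abelian group, and the following hold.
\begin{itemize}
\item[(i)] The pair $(G,v)$ has a cutoff of degree at most $\exp(G')\,\dstar(E)$.
\item[(ii)] If $\mathrm{char}(\field)=0$, then $(G,v)$ has a cutoff of degree at most $58\,\dstar(E)$.
\end{itemize}
\end{proposition}

\begin{proof}
The subgroup $K:=G_{[v]}$ contains $G'$, so it is normal with abelian factor group.

(i) Let $k=\exp(G')$. Then $G'$ acts trivially on $V^{\otimes k}$, and $K$ is the stabilizer of the line through $v^{\otimes k}$. Compose the cutoff given by Lemma~\ref{lemma:diagonal} with the map $x\mapsto x^{\otimes k}$.

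(ii) A cutoff of given degree exists if and only if a certain system of linear equations is solvable. Its coefficients lie in a finitely generated subfield of $\field$, so we may assume that $\field=\mc$. We may also assume that $E$ is non-trivial.

Let $\theta$ be the character through which $K$ acts on $\mc v$, let $V_\theta$ be the corresponding eigenspace of $K$, and let $G_\theta$ be the stabilizer of $\theta$ under conjugation. For $g\notin G_\theta$ the vector $gv$ lies in another eigenspace of $K$. So some linear form vanishes at all these vectors and not at $v$. Its product with a cutoff for $(G_\theta,v)$ on $V_\theta$ is a cutoff for $(G,v)$. Replacing $G$ and $V$ by $G_\theta$ and $V_\theta$, we see that it suffices to find a cutoff of degree at most $57d$, where $d:=\dstar(E)\ge1$, under the assumption that $K$ acts on all of $V$ through $\theta$.

Under this assumption $gh=B(g,h)hg$ holds on $V$, where $B$ is a bimultiplicative function on $E\times E$ with $B(g,g)=1$. In particular $G'$ acts by $e$th roots of unity, where $e:=\exp(E)\le d+1$. Fix a $G$-invariant Hermitian inner product, linear in the first argument, such that $\|v\|=1$. Put
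\[\varphi(g)=\langle gv,v\rangle\qquad\mbox{and}\qquad\delta(g)=\min_{|z|=1}\|zgv-v\|.\]
Then $\delta$ is a function on $E$ satisfying $\delta(g^{-1}h)\le\delta(g)+\delta(h)$, and
\begin{equation}\label{eq:decay}
|\varphi(g)|=1-\delta(g)^2/2\le\exp(-\delta(g)^2/2).
\end{equation}

{\it Step 1.} We show that
\begin{equation}\label{eq:commutator}
\delta(g)\le t\mbox{ and }\delta(h)\le2t\qquad\mbox{imply}\qquad|B(g,h)-1|\le13t^2.
\end{equation}
Choose unitary scalar multiples $P$ of $g$ and $Q$ of $h$ with $\|Pv-v\|\le t$ and $\|Qv-v\|\le2t$. The adjoints of $P$ and $Q$ satisfy the same bounds. From the identity
\[(B(g,h)-1)QP=(P-1)(Q-1)-(Q-1)(P-1)\]
we get $|B(g,h)-1|\cdot|\langle QPv,v\rangle|\le4t^2$. Since $\|QPv-v\|\le3t$, we have $|\langle QPv,v\rangle|\ge1-\frac92t^2$. Using $|B(g,h)-1|\le2$, we obtain \eqref{eq:commutator}.

{\it Step 2.} We construct a subgroup $L$ of $E$ on which $B$ is trivial and outside which $\varphi^{52d}$ is small. Go through the elements of $E$ in an order in which $\delta$ is non-decreasing. Select $g$ if it is not in the subgroup generated by the elements selected earlier, and $B(g,l)=1$ for all elements $l$ selected earlier. Let $l_1,\dots,l_m$ be the selected elements, and put $L=\langle l_1,\dots,l_m\rangle$. Then $B$ is trivial on $L\times L$, and by construction
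\begin{equation}\label{eq:greedy}
\mbox{if $B(g,l_i)=1$ for all $i$ with $\delta(l_i)\le\delta(g)$, then $g\in L$.}
\end{equation}
Denote by $d_i\ge2$ the order of $l_i$ modulo $\langle l_1,\dots,l_{i-1}\rangle$. By \eqref{eq:superadditive} we have $\sum(d_i-1)\le d$.

Fix $t\ge0$, and let $l_1,\dots,l_{m'}$ be those selected elements for which $\delta(l_i)\le2t$. To each $g\in E$ with $\delta(g)\le t$ attach the sequence $B(g,l_1),\dots,B(g,l_{m'})$. If $g$ and $h$ have the same sequence, then $g^{-1}h\in L$ by \eqref{eq:greedy}, because $\delta(g^{-1}h)\le2t$. The first $i-1$ terms of the sequence determine $B(g,l_i)^{d_i}$, so they confine the $i$th term to a coset of the group of $d_i$th roots of unity. By \eqref{eq:commutator} this term also lies on a fixed arc of the unit circle of length at most $13\pi t^2$. This leaves at most $1+\frac{13}2t^2d_i\le1+13t^2(d_i-1)$ possibilities for it. Hence the elements with $\delta(g)\le t$ meet at most $\exp(13dt^2)$ cosets of $L$.

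List the cosets of $L$ as $C_1=L,C_2,C_3,\dots$ so that the numbers $t_k=\min_{g\in C_k}\delta(g)$ are non-decreasing. We have just seen that $k\le\exp(13dt_k^2)$. So by \eqref{eq:decay},
\begin{equation}\label{eq:cosets}
|\varphi(g)|^j\le k^{-2}\qquad\mbox{for }g\in C_k\mbox{ and }j\ge52d.
\end{equation}

{\it Step 3.} For a positive multiple $q$ of $e$, let $\mathcal{F}_q$ be the space of the functions $g\mapsto f(gv)$ on $G$, where $f$ ranges over the forms of degree $q$. It is stable under left translations and consists of functions on $G/G'$. So it is spanned by the characters of $G$ that it contains, and these characters extend $\theta^q$. Note that $\mathcal{F}_q\mathcal{F}_{q'}\subset\mathcal{F}_{q+q'}$ and $\varphi^q\in\mathcal{F}_q$. As $e\le d+1$, we can choose multiples $i$ and $j$ of $e$ with $d\le i\le2d$ and $52d\le j\le53d$.

The preimage $H$ of $L$ in $G$ acts on $V$ by commuting transformations, so $(H,v)$ has a cutoff of degree $i$ by Lemma~\ref{lemma:diagonal}. The restriction to $H$ of the corresponding element of $\mathcal{F}_i$ is a non-zero multiple of $\sum\psi$, where $\psi$ runs over the $|L|$ characters of $H$ extending $\theta^i$. By the linear independence of characters, each $\psi$ is the restriction of a character $\chi_\psi\in\mathcal{F}_i$. Put
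\[u=\frac1{|L|}\sum_\psi\chi_\psi\in\mathcal{F}_i.\]
Then $u(1)=1$, and $|u|$ is a function on $E$ vanishing on $L\setminus\{1\}$. The orthogonality of the characters $\psi$ gives
\begin{equation}\label{eq:parseval}
\sum_{g\in C_k}|u(g)|^2=1\qquad\mbox{for every }k.
\end{equation}

Let $q=2i+j\le57d$, and let $\chi$ be any of the $|E|$ characters of $G$ extending $\theta^q$. Then $u^2\varphi^j\chi^{-1}$ is a function on $E$ taking the value $1$ at the identity. By \eqref{eq:cosets} and \eqref{eq:parseval}, the absolute values of its other values add up to at most $\sum_{k\ge2}k^{-2}<1$. So its sum over $E$ is non-zero. This means that $\chi$ occurs in the expansion of $u^2\varphi^j\in\mathcal{F}_q$, hence $\chi\in\mathcal{F}_q$. The sum of all these characters $\chi$ therefore belongs to $\mathcal{F}_q$. It vanishes outside $K$ and equals $|E|$ at the identity, so it comes from a cutoff of degree $q$.
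\end{proof}

\begin{proofof}{Theorem~\ref{thm:classtwo}}
Let $v$ be a point of a $G$-module, and let $v_1,\dots,v_k$ be its non-zero components in the eigenspaces of $Z(G)$. On each eigenspace $G'\subset Z(G)$ acts by scalars. Put $G_0=G$, and let $G_i$ be the stabilizer of the line $\field v_i$ in $G_{i-1}$. All these groups contain $Z(G)$. By Proposition~\ref{prop:cutoff}, the pair $(G_{i-1},v_i)$ has a cutoff $f_i$ of degree at most $\gamma\,\dstar(G_{i-1}/G_i)$, defined on the eigenspace containing $v_i$. The product $f_1\cdots f_k$ is non-zero at $v$ and vanishes at $gv$ for all $g$ outside $H:=G_k$. By \eqref{eq:superadditive} its degree is at most $\gamma\,\dstar(G/Z(G))$.

The span $W$ of $v_1,\dots,v_k$ is an $H$-module on which $H'$ acts trivially. Apply Lemma~\ref{lemma:diagonal} to $H$ and the vector $(v,1)\in W\oplus\field$, with trivial action on the last summand, and then set the last coordinate equal to $1$. We get a polynomial $f_0$ of degree at most $a(G)$ which is non-zero at $v$ and vanishes on $Hv\setminus\{v\}$. Thus $f_0f_1\cdots f_k$ vanishes on $Gv\setminus\{v\}$ but not at $v$, and Lemma~\ref{lemma:interpolation} applies with $m=\gamma\,\dstar(G/Z(G))+a(G)$. The last assertion of the theorem follows from \eqref{eq:sections} and the inequality $\dstar(G/Z(G))\le a(G)$.
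\end{proofof}

\section{A polynomial gap}\label{sec:gap}

In this Section $p\neq\mathrm{char}(\field)$ is an odd prime, $n=p^2$, and $q\ge p^2$ is a power of $p$. An array $c=(c_{ijk})_{1\le i<j<k\le n}$ of elements of $\fp$ defines a bilinear map $c\colon\mathbb{F}_p^n\times\mathbb{F}_p^n\to\mathbb{F}_p^n$ whose $k$th coordinate is
\[c(x,y)_k=\sum_{1\le i<j<k}c_{ijk}x_iy_j.\]
Put $\omega(x,y)=c(x,y)-c(y,x)$. For a subspace $K$ of $\mathbb{F}_p^n$, write $\omega(K,K)$ for the span of the values of $\omega$ on $K\times K$.

Denote by $\bar x$ the reduction of $x\in(\mz/q\mz)^n$ modulo $p$. Let $G(c,q)$ be the set $(\mz/q\mz)^n$ with the multiplication
\[x\circ y=x+y+\frac qp\,c(\bar x,\bar y).\]
This is a group, because $c$ is bilinear and $p$ divides $q/p$. The subgroup $p(\mz/q\mz)^n$ is central, with factor group $\mathbb{F}_p^n$. Commutators and powers are given by
\begin{equation}\label{eq:grouplaw}
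[x,y]=\frac qp\,\omega(\bar x,\bar y),\qquad x^m=mx+\binom m2\frac qp\,c(\bar x,\bar x).
\end{equation}
As $p$ is odd, $x^m=mx$ whenever $p\mid m$. In particular, $G(c,q)$ has exponent $q$.

\begin{lemma}\label{lemma:series}
For every array $c$ we have $\beta(G(c,q))>p^2(q-1)$.
\end{lemma}

\begin{proof}
The first $k-1$ coordinates of $x\circ y$ depend only on the first $k-1$ coordinates of $x$ and $y$. Hence $G_k=\{x\colon x_1=\dots=x_{k-1}=0\}$ is the kernel of a homomorphism, so it is a normal subgroup. On $G_k$ the $k$th coordinate is a homomorphism onto $\mz/q\mz$ with kernel $G_{k+1}$. Now apply Lemma~\ref{lemma:lower}.
\end{proof}

\begin{lemma}\label{lemma:random}
All arrays $c$, apart from a proportion of at most $p^{-5p^3}$, satisfy
\begin{equation}\label{eq:expanding}
\dim K/(K\cap\omega(K,K))<5p\qquad\mbox{for every subspace $K$ of $\mathbb{F}_p^n$.}
\end{equation}
\end{lemma}

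\begin{proof}
Put $s=5p$. If \eqref{eq:expanding} fails for $K$, then $K$ contains $s$ vectors that are independent modulo $\omega(K,K)$. So there are vectors $u_1,\dots,u_s$ and linear functions $\lambda_1,\dots,\lambda_s$ such that $(\lambda_k(u_i))_{k,i}$ is the identity matrix and
\begin{equation}\label{eq:vanishing}
\lambda_k(\omega(u_i,u_j))=0\qquad\mbox{for all }i,j,k\in\{1,\dots,s\}.
\end{equation}

There are at most $p^{2sn}$ choices of vectors and linear functions for which $(\lambda_k(u_i))_{k,i}$ is the identity matrix. Fix one of them. By the Cauchy--Binet formula there is an $s$-element set $I\subset\{1,\dots,n\}$ such that the projections of the $u_i$ to the coordinate subspace $\mathbb{F}_p^I$ form a basis of this subspace, and the restrictions of the $\lambda_k$ form a basis of its dual. The conditions \eqref{eq:vanishing} are linear in $c$. Consider a solution $c$ supported on the triples contained in $I$. Then $\omega$ takes its values in $\mathbb{F}_p^I$ and depends only on the projections of its arguments to $\mathbb{F}_p^I$. So \eqref{eq:vanishing} forces $\omega=0$, and hence $c=0$. Thus the space of solutions of \eqref{eq:vanishing} has codimension at least $\binom s3$.

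It follows that the proportion of the arrays violating \eqref{eq:expanding} is at most $p^{2sn-\binom s3}$. Finally,
\[\binom s3-2sn=\frac{5p(13p^2-15p+2)}6\ge5p^3.\qedhere\]
\end{proof}

\begin{proposition}\label{prop:smallsections}
If $c$ satisfies \eqref{eq:expanding}, then $a(G(c,q))<6pq$.
\end{proposition}

\begin{proof}
By \eqref{eq:superadditive} it suffices to bound $\dstar(A)$ for $A=H/H'$, where $H$ is a subgroup of $G(c,q)$. The map $x\mapsto x^p=px$ is an endomorphism of $G(c,q)$ whose kernel has order $p^n$. So the $p$th powers form a subgroup of index at most $p^n$ in $H$, and $A$ has rank at most $n$.

Let $K$ be the image of $H$ in $\mathbb{F}_p^n$. By \eqref{eq:grouplaw} we have $H'=\frac qp\,\omega(K,K)$, and the $(q/p)$th powers in $H$ form the group $\frac qpK$. Hence the $(q/p)$th powers in $A$ form a group isomorphic to $K/(K\cap\omega(K,K))$. By \eqref{eq:expanding}, fewer than $5p$ of the cyclic factors of $A$ have order $q$. The others have order at most $q/p$. Therefore $\dstar(A)<5pq+nq/p=6pq$.
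\end{proof}

\begin{theorem}\label{thm:gap}
Let $p$ be an odd prime different from $\mathrm{char}(\field)$.
\begin{itemize}
\item[(i)] If $\mathrm{char}(\field)=0$, then there is a group $G$ of order $p^{2p^2}$ and class at most two with
\[\sepbeta(G)\le128p^3\qquad\mbox{and}\qquad\beta(G)>p^4-p^2.\]
\item[(ii)] In any characteristic, there is a group $G$ of order $p^{3p^2}$ and class at most two with
\[\sepbeta(G)\le14p^4\qquad\mbox{and}\qquad\beta(G)>p^5-p^2.\]
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma~\ref{lemma:random} there is an array $c$ satisfying \eqref{eq:expanding}. Let $G=G(c,q)$, where $q=p^2$ in case (i) and $q=p^3$ in case (ii). The lower bounds on $\beta(G)$ are given by Lemma~\ref{lemma:series}. We have $\dstar(G/Z(G))\le n(p-1)<p^3$ and $\exp(G')\le p$. So Theorem~\ref{thm:classtwo} and Proposition~\ref{prop:smallsections} give
\[\sepbeta(G)\le2\gamma p^3+12pq,\]
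where we may take $\gamma=58$ in case (i) and $\gamma=p$ in case (ii).
\end{proof}

\begin{corollary}\label{cor:unbounded}
In every characteristic the ratio $\beta(G)/\sepbeta(G)$ is unbounded on the finite groups of order not divisible by $\mathrm{char}(\field)$. More precisely, there are such groups with $\sepbeta(G)$ arbitrarily large and $\beta(G)\ge\frac1{30}\sepbeta(G)^{5/4}$. In characteristic zero there are groups with $\sepbeta(G)$ arbitrarily large and $\beta(G)\ge10^{-3}\sepbeta(G)^{4/3}$.
\end{corollary}

\begin{proof}
The groups in Theorem~\ref{thm:gap} (i) and (ii) have $\beta(G)>\frac89p^4$ and $\beta(G)>\frac{26}{27}p^5$, respectively. The stated inequalities follow, since $128^{4/3}<650$ and $14^{5/4}<28$. These groups have an element of order $p^2$, so $\sepbeta(G)\ge p^2$ by \eqref{eq:abelian} and \eqref{eq:sections}.
\end{proof}

\begin{remark}
For $p$-groups of class two the gap is at most quadratic. Indeed, let $\mathrm{char}(\field)=0$. Then $\beta(G)\le\beta(G')\beta(G/G')$ by \cite{schmid}, and an abelian $p$-group $A$ satisfies $\beta(A)=\dstar(A)+1\le2\sepbeta(A)$ by \cite{schmid}, \cite{olson} and \eqref{eq:abelian}. So $\beta(G)\le4\sepbeta(G)^2$. The infimum of the exponents $\alpha$ for which $\beta(G)=O(\sepbeta(G)^\alpha)$ holds on this class thus lies between $\frac43$ and $2$. We do not know its value. Nor do we know whether the lower bound $\log_2|G|$ for the Noether number of a typical finite group is asymptotically sharp.
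\end{remark}

\end{document}
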